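\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

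\begin{document}

\title[Composition length of permutation groups]{The composition length of quasiprimitive and semiprimitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of degree $n$. We prove that the composition length of $G$ is at most $\frac{10}{3}\log_6(n/2)-\frac73$ if $G$ is quasiprimitive but not primitive and $n\notin\{15,20\}$, and at most $\frac{13}{3}\log_{10}(n/2)-\frac13$ if $G$ is semiprimitive but not quasiprimitive and has an insoluble plinth. Each bound is attained for infinitely many $n$. We determine the extremal groups for these bounds, and for the known bound on semiprimitive groups. This settles all three parts of a problem of Glasby, Praeger, Rosa and Verret.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Groups are finite throughout, and $c(G)$ stands for the composition length of a group $G$. We prove three theorems. The groups $Q_k$, $I_k$ and $E_k$ that appear in them are constructed in Section~\ref{S3}.

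\begin{theorem}\label{T1}
Let $G$ be a permutation group of degree $n$ that is quasiprimitive but not primitive. Then either $n\in\{15,20\}$ and $c(G)=2$, or
\begin{equation}\label{E1}
  c(G)\le\frac{10}{3}\log_6\frac n2-\frac73.
\end{equation}
Equality holds in~\eqref{E1} if and only if $n=2\cdot6^{4^k}$ and $G\cong Q_k$ for some $k\ge0$.
\end{theorem}

Here a transitive group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive~\cite{P}, and \emph{semiprimitive} if all its intransitive normal subgroups are semiregular~\cite{BM}. A \emph{plinth} of a semiprimitive group is a normal subgroup that is minimal subject to being transitive~\cite{GM}.

\begin{theorem}\label{T2}
Let $G$ be a permutation group of degree $n$ that is semiprimitive but not quasiprimitive. If $G$ has an insoluble plinth, then
\begin{equation}\label{E2}
  c(G)\le\frac{13}{3}\log_{10}\frac n2-\frac13.
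\end{equation}
Equality holds if and only if $G$ is permutation isomorphic to $I_k$ for some $k\ge0$, in which case $n=2\cdot10^{4^k}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $G$ be a permutation group of degree $n$ that is semiprimitive but not quasiprimitive. Then $c(G)=\frac83\log_2n-3$ if and only if $G$ is permutation isomorphic to $E_k$ for some $k\ge0$, in which case $n=2\cdot4^{4^k}$.
\end{theorem}

The questions answered here go back to the sharp bound of Giudici, Glasby, Li and Verret~\cite{GGLV} on the number of composition factors of order $p$ in a completely reducible group of characteristic $p$. Prompted by that bound, Glasby, Praeger, Rosa and Verret~\cite{GPRV} showed that a primitive group of degree $n$ has composition length at most $\frac83\log_2n-\frac43$, which is sharp. This improved a logarithmic bound stated by Pyber and proved in~\cite[Corollary~6.7]{GMP}. They also showed that $c(G)\le\frac83\log_2n-3$ for semiprimitive groups that are not quasiprimitive, with equality infinitely often. In~\cite[Problem~1.8]{GPRV} they asked for
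\begin{enumerate}[{\rm (a)}]
\item a sharp bound for quasiprimitive groups that are not primitive;
\item all the semiprimitive groups that attain the bound $\frac83\log_2n-3$;
\item a sharp bound for semiprimitive groups that are not quasiprimitive and have an insoluble plinth.
\end{enumerate}
Theorems~\ref{T1}, \ref{T3} and~\ref{T2} answer (a), (b) and~(c), respectively.

For~(a), the best coefficient of $\log_2n$ was shown in~\cite{GPRV} to lie between $0.73\ldots$ and $10/(3\log_25)=1.43\ldots$, and we know of no later improvement. By Theorem~\ref{T1} it is $10/(3\log_26)=1.289\ldots$. For~(c), Theorem~\ref{T2} replaces the coefficient $8/3$ by $13/(3\log_210)=1.304\ldots$.

We follow the strategy of~\cite{GGLV}, which was also used in~\cite{GPRV}. Composition factors are counted layer by layer, against a bound whose constant term exactly pays for the permutation group at the top of a wreath product. A structure theorem, here that of O'Nan and Scott, then leaves a few small groups to examine, and iterated wreath products of these give the extremal examples. What is new is an estimate of the cost of imprimitivity. The obvious candidates, built from $\sym(5)$ of degree $5$ or from $\PGaL(2,9)$ of degree $10$, have too many composition factors for~\eqref{E1}. We show that a small block can be added to them only by giving up a positive proportion of these factors. For $\PGL(2,5)$ of degree $6$, giving up a single factor is enough.

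Section~\ref{S2} collects the lemmas we need and Section~\ref{S3} describes the extremal groups. Theorem~\ref{T1} is proved in Section~\ref{S4}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S5}. The proofs depend on the classification of finite simple groups. Our last result, Corollary~\ref{Cor}, extends the bound $\frac83\log_2n-\frac43$ to every transitive group in which no nontrivial subnormal subgroup fixes a point. This supplies a family of the kind requested in~\cite[Problem~1.6]{GPRV}.

\section{Preliminaries}\label{S2}

Composition length is additive in extensions, and $c(G)\le\log_2|G|$. If $G$ is a subgroup of a soluble group $H$, then $c(G)\le c(H)$. If $G$ is a subdirect product of $H_1,\dots,H_r$, then $c(G)\le\sum_ic(H_i)$. These facts are used without further mention, as is the solubility of $\Out(T)$ for a simple group $T$. We write $\CC_n$ and $\DD_n$ for the cyclic and dihedral groups of order $n$, and put
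\[
  \lambda(x)=\tfrac{10}{3}\log_6x,\qquad\kappa(x)=\tfrac{13}{3}\log_{10}x.
\]
Then $\log_2x<\lambda(x)<\kappa(x)$ for $x>1$. The values we need are
\begin{gather*}
\lambda(2)=1.289\ldots,\quad\lambda(3)=2.043\ldots,\quad\lambda(5)=2.994\ldots,\quad\lambda(7)=3.620\ldots,\\
\lambda(10)=4.283\ldots,\quad\lambda(17)=5.270\ldots,\quad\kappa(2)=1.304\ldots,\quad\kappa(3)=2.067\ldots.
\end{gather*}
Let $W_k=\sym(4)\wr\cdots\wr\sym(4)$ be the iterated wreath product of $k$ copies of $\sym(4)$, acting transitively on $4^k$ points. In particular $W_0=1$.

\begin{lemma}[{\cite[Theorems~1.2 and~1.3]{GPRV}}]\label{Lknown}\leavevmode
\begin{enumerate}[{\rm (a)}]
\item\label{Ka} If $G\le\sym(m)$, then $c(G)\le\frac43(m-1)$. Equality holds if and only if $m=4^k$ and $G$ is permutation isomorphic to $W_k$ for some $k\ge0$.
\item\label{Kb} If $G$ is primitive of degree $n\ge2$, then $c(G)\le\frac83\log_2n-\frac43$. Equality holds if and only if $G$ is permutation isomorphic to $\sym(4)\wr W_k$ in product action for some $k\ge0$.
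\end{enumerate}
\end{lemma}

The next lemma is well known; see~\cite{BM,GM}.

\begin{lemma}\label{Lquot}
Let $M$ be an intransitive normal subgroup of a semiprimitive group $G$ of degree $n$. Then $G/M$ acts faithfully and semiprimitively on the $n/|M|$ orbits of $M$. If $M$ is maximal among the intransitive normal subgroups, then this action is quasiprimitive.
\end{lemma}
\begin{proof}
The kernel of the action is intransitive, hence semiregular. It has the same orbits as $M$, so it equals $M$. Let $A/M$ be normal in $G/M$ and intransitive on the $M$-orbits. Then $A$ is intransitive, hence semiregular, and so $A/M$ is semiregular on the $M$-orbits. If $M$ is maximal, then $A=M$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$\delta$&$T$&$R$&$h$\\
\hline
$5$&$\alt(5)$&$\alt(4)$&$0,1$\\
$6$&$\PSL(2,5)$&$\DD_{10}$&$0,1$\\
$6$&$\alt(6)$&$\alt(5)$&$0,1$\\
$7,8,9,10$&$\alt(\delta)$&$\alt(\delta-1)$&$1$\\
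$8$&$\PSL(2,7)$&$\CC_7\rtimes\CC_3$&$1$\\
$9$&$\PSL(2,8)$&$\CC_2^3\rtimes\CC_7$&$1$\\
$10$&$\alt(5)$&$\sym(3)$&$1$\\
$10$&$\PSL(2,9)$&$\CC_3^2\rtimes\CC_4$&$1,2$\\
$17$&$\PSL(2,16)$&$\CC_2^4\rtimes\CC_{15}$&$2$\\
\hline
\end{tabular}
\medskip
\caption{The exceptions in Lemma~\ref{Lout}(\ref{Ob}).}\label{Tab}
\end{table}

\begin{lemma}\label{Lout}
Let $T$ be a nonabelian simple group.
\begin{enumerate}[{\rm (a)}]
\item\label{Oa} $c(\Out(T))+\frac{17}{3}<\lambda(|T|)$.
\item\label{Ob} Let $H$ be a primitive group of degree $\delta$ with socle $T$, let $R$ be a point stabiliser in $T$, and let $h=c(H/T)$. Then either $\lambda(\delta)>h+\frac{10}{3}$, or $(\delta,T,R,h)$ appears in Table~\textup{\ref{Tab}}.
\item\label{Oc} If $\delta$ is $|T|^{1/2}$ or the index of a proper subgroup of $T$, then $c(\Out(T))+\frac73<\frac83\log_2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two known bounds. The first, due to Kohl, is $|\Out(T)|\le\log_2|T|$; see~\cite[Lemma~2.2(b)]{GPRV}. The second is $|\Out(T)|\le3\log_2\delta$ whenever $T$ has a proper subgroup of index $\delta$; see~\cite[Lemma~7.7]{GMP}.

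\eqref{Oa} For $T=\alt(5)$ we have $1+\frac{17}{3}<7.6<\lambda(60)$. Otherwise $x=\log_2|T|>7$, and $\log_2x+\frac{17}{3}<\lambda(2)x$ for all $x\ge7$.

\eqref{Ob} If $h\ge5$, then $\lambda(\delta)\ge\lambda(2)2^h/3>h+\frac{10}{3}$. If $h\le4$ and $\delta\ge52$, then $\lambda(\delta)>7.35>h+\frac{10}{3}$. So let $\delta\le51$. The list of primitive groups in~\cite[Appendix~B]{DM} shows that $h\le2$. It also shows that the only groups with $h=2$ and $\delta\le17$ are $\PGaL(2,9)$ of degree $10$ and $\PGaL(2,16)$ of degree $17$. Since $\lambda(7)>\frac{10}{3}$, $\lambda(11)>\frac{13}{3}$ and $\lambda(18)>\frac{16}{3}$, only the entries of Table~\ref{Tab} remain.

\eqref{Oc} Put $x=\log_2\delta\ge\log_25$. In both cases $|\Out(T)|\le3x$, and $\log_2(3x)+\frac73<\frac83x$ in this range.
\end{proof}

We now fix notation for a primitive group $X$ of degree $\nu$ that is not affine. Its socle is $N=T^m$ with $T$ nonabelian simple, and $X\le\Aut(T)\wr\sym(m)$. Let $\sigma$ be a point, so that $X=NX_\sigma$, and put
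\[
  B=(X\cap\Aut(T)^m)/N\le\Out(T)^m,\qquad a=c(B).
\]
The \emph{top group} of $X$ is its image in $\sym(m)$. By Lemma~\ref{Lknown}(\ref{Ka}),
\begin{equation}\label{E3}
  c(X)\le m+a+\tfrac43(m-1)=\tfrac73m+a-\tfrac43,
\end{equation}
with equality if and only if the top group is $W_k$ for some $k$.

We say that $X$ has \emph{product type} if $X\le H\wr\sym(m)$ in product action, where $H$ is primitive with socle $T$ and the top group is transitive. We allow $m=1$, and then take $H=X$. With $\delta$, $R$ and $h$ as in Lemma~\ref{Lout}(\ref{Ob}), we have
\[
  \nu=\delta^m,\qquad N_\sigma=R^m,\qquad a\le hm.
\]
We always choose $\sigma$ to have all its coordinates equal.

\begin{lemma}\label{Ldiag}
If $X$ does not have product type, then $c(X)<\lambda(\nu)-\frac73$.
\end{lemma}
\begin{proof}
By the O'Nan--Scott Theorem~\cite{LPS}, there are two possibilities. Either $N$ is regular, or the $m$ factors of $N$ are partitioned into $\ell\le m/2$ sets and $N_\sigma$ is a product of full diagonal subgroups, one for each set. Put $j=m$ in the first case and $j=m-\ell$ in the second, so that $\nu=|T|^j$ and $m\le2j$.

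In the second case $X_\sigma\cap\Aut(T)^m$ normalises each diagonal subgroup, so $B$ embeds in $\Out(T)^\ell$. Hence $a\le j\,c(\Out(T))$ in both cases. By~\eqref{E3} and Lemma~\ref{Lout}(\ref{Oa}),
\[
  c(X)\le\bigl(\tfrac{14}{3}+c(\Out(T))\bigr)j-\tfrac43<(\lambda(|T|)-1)j-\tfrac43\le\lambda(\nu)-\tfrac73.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lfive}
Suppose that $X$ has product type with $\delta=5$. If $X_\sigma$ normalises a subgroup $N_0\trianglelefteqslant N_\sigma$ with $N_\sigma/N_0\cong\CC_3^{\,j}$, where $j\ge1$, then $a\le j$.
\end{lemma}
\begin{proof}
Let $Y=X_\sigma\cap\sym(4)^m$, and let $\chi_i$ be the sign character of the $i$th coordinate, restricted to $Y$. Then $Y/N_\sigma\cong B$ and $\bigcap_i\ker\chi_i=N_\sigma$. The group $Y$ acts on the $i$th coordinate of $N_\sigma/N_\sigma'\cong\F_3^m$ through $\chi_i$. So the quotient module $N_\sigma/N_0$ is a direct sum of $j$ modules of dimension one, each affording some $\chi_i$. The set of characters that occur is nonempty and invariant under $X_\sigma$. As the top group is transitive, every $\chi_i$ occurs. Thus there are at most $j$ distinct characters $\chi_i$, and $|B|\le2^j$.
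\end{proof}

\section{Examples}\label{S3}

In each of the following examples, $k\ge0$ and $m=4^k$.

\begin{example}\label{ExQ}
Let $\chi\colon\PGL(2,5)\wr W_k\to\{\pm1\}$ be the homomorphism that is trivial on $W_k$ and has kernel $\PSL(2,5)$ on each coordinate. Define $Q_k=\ker\chi$. Its unique minimal normal subgroup is $N=\PSL(2,5)^m$, and
\[
  c(Q_k)=m+(m-1)+\tfrac43(m-1)=\tfrac{10}{3}m-\tfrac73.
\]
Let $F\cong\CC_5\rtimes\CC_4$ be a point stabiliser of $\PGL(2,5)$ in its action of degree $6$, and fix a surjection $F\to\ZZ/4\ZZ$. Summing over the coordinates gives a homomorphism $s\colon F\wr W_k\to\ZZ/4\ZZ$ that is trivial on $W_k$. On $F\wr W_k$ we have $\chi=(-1)^s$. So $\ker s$ has index $2$ in $Q_k\cap(F\wr W_k)$, which has index $6^m$ in $Q_k$. Since $s$ is nontrivial on $N\cap F^m=\DD_{10}^m$, we have $Q_k=N\ker s$. Hence the action of $Q_k$ on the cosets of $\ker s$ is faithful, quasiprimitive and imprimitive. It has degree $2\cdot6^m$, so equality holds in~\eqref{E1}.
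\end{example}

Both exceptional degrees in Theorem~\ref{T1} occur: let $\sym(5)$ act on the cosets of $\DD_8$, or on the ordered pairs of distinct points.

The next example is an instance of the construction of innately transitive groups due to Bamberg and Praeger~\cite{BP}.

\begin{example}\label{ExI}
Let $X=\PGaL(2,9)\wr W_k$ in its product action of degree $10^m$. Here $N=\PSL(2,9)^m$ and $N_\sigma=R^m$, where $R=\CC_3^2\rtimes\CC_4$. The group $R$ has a unique character of order $2$. Let $N_0$ be the kernel of the product of these characters over all $m$ coordinates. As $W_k$ is transitive, $N_0$ is the only subgroup of index $2$ in $N_\sigma$ that is normal in $X_\sigma$.

On the $2\cdot10^m$ right cosets of $N_0$ in $N$, let $N$ act by right multiplication and $X_\sigma$ by conjugation. Define $I_k$ to be the group generated by these permutations. It normalises $N$ and induces $X$ on it. The kernel of $I_k\to X$ consists of the maps $N_0y\mapsto N_0xy$ with $x\in N_\sigma$, and so has order $2$. Thus $I_k$ is not quasiprimitive. A normal subgroup of $I_k$ either contains the transitive minimal normal subgroup $N$, or centralises $N$ and is therefore semiregular. So $I_k$ is semiprimitive with plinth $N$. Finally,
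\[
  c(I_k)=1+3m+\tfrac43(m-1)=\tfrac{13}{3}m-\tfrac13,
\]
so equality holds in~\eqref{E2}.
\end{example}

\begin{example}\label{ExE}
Let $K$ be the central product of $m$ copies of the quaternion group $\QQ_8$, with centre $Z$ of order $2$. The decomposition $\GL(2,3)=\QQ_8\rtimes\sym(3)$ gives an action of $L=\sym(3)\wr W_k$ on $K$. Define $E_k=K\rtimes L$, acting on the $2\cdot4^m$ cosets of $L$. Then $E_k/Z\cong\sym(4)\wr W_k$, and $K/Z$ is the unique minimal normal subgroup of this quotient. Since $Z$ is the Frattini subgroup of $K$, every normal subgroup of $E_k$ lies in $Z$ or contains $K$. Hence $E_k$ is semiprimitive but not quasiprimitive, and $c(E_k)=\frac{16}{3}m-\frac13=\frac83\log_2(2\cdot4^m)-3$.
\end{example}

It follows from Theorem~\ref{T3} that the examples showing sharpness of the bound $\frac83\log_2n-3$ in~\cite{GPRV} are among the groups $E_k$. Our contribution to this case is the proof that there are no others.

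\section{Proof of Theorem~\ref{T1}}\label{S4}

By Example~\ref{ExQ}, we need only prove the bound and identify the groups that attain it. Let $G$ be quasiprimitive but not primitive, and let $\alpha$ be a point. Choose subgroups $G_\alpha\le Y<G_\sigma<G$ with $Y$ maximal in $G_\sigma$ and $G_\sigma$ maximal in $G$. The actions of $G$ on the cosets of $Y$ and of $G_\sigma$ are faithful and quasiprimitive, and the first is imprimitive.

Suppose that $Y\ne G_\alpha$ and that the theorem holds for the action on the cosets of $Y$. Then either~\eqref{E1} holds with a proper divisor of $n$ in place of $n$, or $n\ge30$ and $c(G)=2<\lambda(15)-\frac73$. In both cases~\eqref{E1} holds strictly. We therefore assume that $G_\alpha$ is maximal in $G_\sigma$.

An abelian minimal normal subgroup of $G$ would be regular, and would force $G$ to be primitive. So the action of $G$ on the cosets of $G_\sigma$ is a non-affine primitive group $X$, to which we apply the notation of Section~\ref{S2}. As $N$ is transitive, $G=NG_\alpha$. Put
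\[
  b=|G_\sigma:G_\alpha|=|N_\sigma:N_\alpha|\ge2,
\]
so that $n=b\nu$. If $X$ does not have product type, then~\eqref{E1} holds strictly by Lemma~\ref{Ldiag}.

From now on $X$ has product type. Note that $G_\alpha$ permutes the $m$ coordinates transitively. Put $\mu=\lambda(\delta)-\frac73$. By~\eqref{E3}, the bound~\eqref{E1} follows from
\begin{equation}\label{E4}
  a+1\le m\mu+\lambda(b/2).
\end{equation}
Moreover, when~\eqref{E4} holds, equality in~\eqref{E1} requires equality in both~\eqref{E3} and~\eqref{E4}.

If $\lambda(\delta)>h+\frac{10}{3}$, then $m\mu>mh+m\ge a+1$, and~\eqref{E4} is strict. By Lemma~\ref{Lout}(\ref{Ob}), it remains to treat the entries of Table~\ref{Tab}. We may discard any case in which $n\in\{15,20\}$ and $c(G)\le2$, since~\eqref{E1} is strict for these degrees when $c(G)=1$.

\subsection{$7\le\delta\le10$ and $h=1$, or $\delta=17$}

Here $\mu-h>0.28$. If $b\ge3$, then
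\[
  m\mu+\lambda(b/2)-a\ge m(\mu-h)+\lambda(3/2)>0.28+0.75>1,
\]
so~\eqref{E4} is strict. If $b=2$, then $R^m$, and hence $R$, has a subgroup of index $2$. By Table~\ref{Tab} this forces $\delta=10$, and so $\mu-h>0.95$. Thus~\eqref{E4} is strict when $m\ge2$. When $m=1$ we have $n=20$ and $c(G)=2$.

\subsection{$\delta=5$}

Here $R=\alt(4)$, $\mu>0.66$ and $a\le m$. Let $A=O_2(N_\sigma)=(\CC_2^2)^m$. The $m$ factors of $A$ are pairwise nonisomorphic irreducible $N_\sigma$-modules, and $G_\sigma$ permutes them transitively. Hence $A$ is a minimal normal subgroup of $G_\sigma$.

If $A\not\le G_\alpha$, then the maximal subgroup $G_\alpha$ is a complement to $A$ in $G_\sigma$. So $b=4^m$ and
\[
  m\mu+\lambda(b/2)-a-1>(0.66+2.57-1)m-2.29.
\]
If $A\le G_\alpha$, then $N_\alpha$ is normalised by $N_\sigma G_\alpha=G_\sigma$, and $N_\sigma/N_\alpha\cong\CC_3^{\,j}$ for some $j\ge1$. So $b=3^j$, and Lemma~\ref{Lfive} gives $a\le j$. Therefore
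\[
  m\mu+\lambda(b/2)-a-1>0.66m+1.04j-2.29.
\]
Both right-hand sides are positive when $m\ge2$. When $m=1$ we have $n\in\{15,20\}$ and $c(G)\le2$.

\subsection{$\delta=10$ and $h=2$}

Here $H=\PGaL(2,9)$, $\mu>1.95$ and $a\le2m$. A point stabiliser of $H$ is $\CC_3^2\rtimes\SD_{16}$, where $\SD_{16}$ is semidihedral of order $16$. Its subgroup $R$ is $\CC_3^2\rtimes\CC_4$, where $\CC_4$ is the derived subgroup of $\SD_{16}$.

As in the previous case, $A=O_3(N_\sigma)$ is a minimal normal subgroup of $G_\sigma$. If $A\not\le G_\alpha$, then $b=9^m$ and
\[
  m\mu+\lambda(b/2)-a-1>(1.95+4-2)m-2.29>0.
\]
So assume that $A\le G_\alpha$, and let $P=(G_\sigma\cap H^m)/A$. Then $\CC_4^m\le P\le\SD_{16}^m$ and $P/\CC_4^m\cong B$. As $P$ is a normal $2$-subgroup of $G_\sigma/A$, its Frattini subgroup lies in that of $G_\sigma/A$, and hence in the maximal subgroup $G_\alpha/A$. The squares of elements of $P$ lie in $\CC_4^m=N_\sigma/A$, so they all lie in $N_\alpha/A$. In particular $N_\alpha/A$ contains $\CC_2^m$. Its image in $\CC_4^m/\CC_2^m=\F_2^m$ is a proper subspace $U$, which is invariant under the top group.

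We have $\SD_{16}/\CC_2\cong\DD_8$, with centre $\CC_4/\CC_2$. Squaring in this group induces a nondegenerate quadratic form $q$ on $\SD_{16}/\CC_4=\F_2^2$. Regard $B$ as a subspace of $(\F_2^2)^m$. By the previous paragraph,
\begin{equation}\label{E5}
  (q(y_1),\dots,q(y_m))\in U\quad\text{for all }(y_1,\dots,y_m)\in B.
\end{equation}

The orthogonal complement $U^\perp$ of $U$ in $\F_2^m$ is nonzero and is invariant under a transitive group. So each coordinate is nonzero on exactly half of the vectors in $U^\perp$, and the average Hamming weight of these vectors is $m/2$. One of them is zero, so some $f\in U^\perp$ has weight $w\ge(m+1)/2$. By~\eqref{E5}, the quadratic form $\sum_if_iq(y_i)$ vanishes on $B$. This form is the orthogonal sum of a nondegenerate form of dimension $2w$ and the zero form of dimension $2(m-w)$. It follows that
\[
  a=\dim B\le w+2(m-w)\le(3m-1)/2.
\]
If $m=1$, this contradicts $a=h=2$. If $m\ge2$, then $a+1\le(3m+1)/2<1.95m$, and~\eqref{E4} is strict.

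\subsection{$\delta=6$}

Here $\mu=1$, so~\eqref{E4} reads $a+1\le m+\lambda(b/2)$. Also $a\le m$, and so~\eqref{E4} is strict when $b\ge4$. Neither $\DD_{10}^m$ nor $\alt(5)^m$ has a subgroup of index $3$, and the latter has none of index $2$. We may thus assume that $b=2$, $T=\PSL(2,5)$ and $G\le\PGL(2,5)\wr\sym(m)$.

Now $G_\alpha$ is normal of index $2$ in $G_\sigma$, so it contains the square of every element of $G_\sigma$. Let $F\cong\CC_5\rtimes\CC_4$ be the point stabiliser in $\PGL(2,5)$. The squares in $F$ generate $R=\DD_{10}$. If $a=m$, then $F^m\le G_\sigma$ and hence $N_\sigma\le G_\alpha$, a contradiction. Therefore $a\le m-1$ and~\eqref{E4} holds. This proves the bound in all cases.

Suppose finally that equality holds in~\eqref{E1}. In all other cases the inequality was strict, so we are in the situation of the last paragraph, with $a=m-1$, $m=4^k$ and top group $W_k$. In particular $n=2\cdot6^m$, and $G$ has index $2$ in $\PGL(2,5)\wr W_k$. The subgroup $B$ has index $2$ in $\CC_2^m$ and is invariant under a transitive group, so it consists of the vectors of even weight. Hence $G=\ker(\chi\psi)$, where $\chi$ is as in Example~\ref{ExQ} and $\psi$ is inflated from a homomorphism $W_k\to\{\pm1\}$.

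Suppose that $\psi\ne1$. The group $W_k$ is generated by involutions that have fixed points, so there is an involution $t\in W_k$ that fixes some coordinate $i$ and satisfies $\psi(t)=-1$. Let $x$ be an element of order $4$ in the $i$th copy of $F$. Then $\chi(x)=-1$, so $xt\in G_\sigma$. Since $x$ and $t$ commute, $x^2=(xt)^2\in G_\alpha$. The normal closure of $x^2$ in $G_\sigma$ is $N_\sigma$, and again $N_\sigma\le G_\alpha$, a contradiction. Thus $\psi=1$ and $G=Q_k$.\qed

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S5}

Let $G$ be semiprimitive but not quasiprimitive, of degree $n$, and let $\alpha$ be a point. Let $M$ be a maximal intransitive normal subgroup of $G$. Then $M\ne1$, and by Lemma~\ref{Lquot} the group $X=G/M$ is quasiprimitive of degree $\nu=n/|M|$. Let $\sigma$ be the $M$-orbit containing $\alpha$. Since $M$ is semiregular, $G_\alpha$ maps isomorphically onto $X_\sigma$. Let $K$ be the preimage in $G$ of the socle of $X$.

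Theorem~\ref{T2} is proved in \S\S\ref{SSa}--\ref{SSd}, and Theorem~\ref{T3} in \S\ref{SSe}. For a transitive group $Y$ of degree $y$, define
\[
  d(Y)=\kappa(y)-\tfrac43-c(Y),
\]
and put $\eps=\kappa(2)-1=0.304\ldots$. Then~\eqref{E2} says that $d(G)\ge\eps$. For every intransitive normal subgroup $A$ of $G$,
\begin{equation}\label{E6}
  d(G)=d(G/A)+\kappa(|A|)-c(A)\ge d(G/A)+\eps\log_2|A|.
\end{equation}

\subsection{$X$ is not affine, and not of product type with $\delta=5$}\label{SSa}

If $X$ is imprimitive, then $d(X)>0$ by Theorem~\ref{T1}. If $X$ is primitive but not of product type, then $d(X)>0$ by Lemma~\ref{Ldiag}. If $X$ has product type, then~\eqref{E3} gives
\begin{equation}\label{E7}
  d(X)\ge m\bigl(\kappa(\delta)-\tfrac73\bigr)-a\ge m\bigl(\kappa(\delta)-\tfrac73-h\bigr).
\end{equation}
We have $\kappa(6)>\frac{10}{3}$ and $\kappa(10)=\frac{13}{3}$. So, by Lemma~\ref{Lout}(\ref{Ob}), the last expression is positive for $\delta\ge6$, except that it is zero for $(\delta,h)=(10,2)$.

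Hence $d(X)\ge0$, with equality only if $X=\PGaL(2,9)\wr W_k$ in product action for some $k$. By~\eqref{E6} we get $d(G)\ge\eps$, and equality requires in addition that $|M|=2$.

\subsection{$X$ has product type with $\delta=5$}\label{SSb}

We show that $d(G)>\eps$. Choose a chief factor $M/M_0$ of $G$. By Lemma~\ref{Lquot} and~\eqref{E6}, we may replace $G$ by $G/M_0$, and so assume that $M$ is a minimal normal subgroup of $G$. Since $\kappa(5)-\frac73=1-\eps$, it follows from~\eqref{E6} and~\eqref{E7} that
\begin{equation}\label{E8}
  d(G)\ge m(1-\eps)-a+\kappa(|M|)-c(M).
\end{equation}
As $a\le m$, this gives $d(G)\ge\eps(\log_2|M|-m)$. We may therefore assume that $|M|\le2^{m+1}<9^m$.

We claim that $K=MC$, where $C=C_K(M)$. If not, then the minimal normal subgroup $N=K/M\cong\alt(5)^m$ of $X$ embeds in $\Out(M)$. Suppose that $M\cong\CC_p^e$. If $p=2$, then $\CC_5^m\le\GL(e,2)$ forces $e\ge4m$. If $p$ is odd, then $\CC_2^{2m}\le\GL(e,p)$ forces $e\ge2m$. Suppose instead that $M$ is a product of $u$ nonabelian simple groups. Then $N$ embeds in $\sym(u)$, so $4^m$ divides $u!$ and $u>2m$. In every case $|M|\ge9^m$, and this contradiction proves the claim.

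Thus $C$ is a central extension of $N$. Its derived subgroup $P$ is perfect and normal in $G$, and $K=MP$. Note that $K_\alpha\cong N_\sigma\cong\alt(4)^m$. If $P$ were semiregular, then $K_\alpha$ would embed in $K/P$, giving $|M|\ge12^m$. So $P$ is transitive and $K=PK_\alpha$.

Suppose that $M\le P$. Then $K=P$ is a perfect central extension of $\alt(5)^m$, so $M$ is a $2$-group. The subgroup $MK_\alpha$ splits over $M$ and has odd index $5^m$ in $K$. By Gasch\"utz's Theorem~\cite[I.17.4]{H}, $K$ splits over the central subgroup $M$, which is impossible as $K$ is perfect.

Hence $M\cap P=1$ and $M\cong K/P\cong K_\alpha/P_\alpha$. In particular $M$ is soluble, and so elementary abelian. Being a quotient of $\alt(4)^m$, it is isomorphic to $\CC_3^{\,j}$ for some $j\ge1$. Since $P_\alpha$ is normal in $G_\alpha$, Lemma~\ref{Lfive} gives $a\le j$. Now~\eqref{E8} yields
\[
  d(G)\ge m(1-\eps)+j(\kappa(3)-2)>1-\eps>\eps.
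\]

\subsection{$X$ is affine for every choice of $M$}\label{SSc}

Here we use the hypothesis that $G$ has an insoluble plinth $P$. Again we show that $d(G)>\eps$.

The subgroup $K$ is regular, and we first check that it is insoluble. Suppose otherwise. Then $P\cap K$ is a proper subgroup of $P$, and so is intransitive. In the faithful action of $G/(P\cap K)$ given by Lemma~\ref{Lquot}, the image of $P$ centralises the regular soluble image of $K$. The centraliser of a regular group is isomorphic to that group. So $P$ is soluble, a contradiction.

Choose a nonabelian chief factor $A/A_0\cong S^u$ of $G$ with $A\le K$, where $S$ is simple. Let $C=C_G(A/A_0)$ and $D=AC\cap K=A(C\cap K)$.

Suppose that $D=K$. Then $K/(C\cap K)\cong S^u$ is a chief factor of $G$. As $K$ is regular, $C\cap K$ is intransitive, and we may choose a maximal intransitive normal subgroup $M_1$ containing it. The image of $K$ in $G/M_1$ is a nonabelian minimal normal subgroup. So $G/M_1$ is not affine, contrary to assumption.

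Thus $D<K$ and $D$ is intransitive. Let $x\in G_\alpha\cap AC$. Then $[K,x]\le D$, and since $K$ is transitive, $x$ fixes every $D$-orbit. By Lemma~\ref{Lquot} we have $x\in D$, and so $x=1$. Hence $G_\alpha$ embeds in $G/AC\le\Out(S)\wr\sym(u)$, and Lemma~\ref{Lknown}(\ref{Ka}) gives
\[
  c(G_\alpha)\le u\,c(\Out(S))+\tfrac43(u-1).
\]
Also $c(K)\le u+\log_2(n/|S|^u)\le u+\kappa(n)-u\,\kappa(|S|)$. Since $G=K\rtimes G_\alpha$, Lemma~\ref{Lout}(\ref{Oa}) now shows that
\[
  d(G)\ge u\bigl(\kappa(|S|)-\tfrac73-c(\Out(S))\bigr)>\tfrac{10}{3}>\eps.
\]

\subsection{Equality in~\eqref{E2}}\label{SSd}

We have proved~\eqref{E2}, and $I_k$ attains it by Example~\ref{ExI}. Conversely, suppose that $d(G)=\eps$. Then we may choose $M$ so that $|M|=2$ and $X=\PGaL(2,9)\wr W_k$. The subgroup $P=K'$ is perfect, and $K=MP$.

Suppose that $M\le P$. The preimages in $K$ of the $m$ factors of $N$ are conjugate in $G$. They do not all split over $M$, since $K$ is perfect, so each is isomorphic to $\SL(2,9)$. As $|R|$ is even, $K_\alpha\cong R^m$ contains an involution lying in one of these preimages. But the only involution of $\SL(2,9)$ is central, and $K_\alpha\cap M=1$. This is a contradiction.

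So $K=M\times P$, and we identify $P$ with $N$. Since $|K_\alpha|>2$, the group $P$ is not semiregular, and is therefore transitive. Thus $P_\alpha$ has index $2$ in $N_\sigma$ and is normalised by $X_\sigma$. This means that $P_\alpha$ is the subgroup $N_0$ of Example~\ref{ExI}. Identify the points with the right cosets of $N_0$ in $N$. Then $P$ acts by right multiplication, and $G_\alpha$ acts as $X_\sigma$ does by conjugation. Since $G=PG_\alpha$, we conclude that $G=I_k$. This proves Theorem~\ref{T2}.\qed

\subsection{The groups with $c(G)=\frac83\log_2n-3$}\label{SSe}

We now drop the hypothesis on plinths. By Lemma~\ref{Lknown}(\ref{Kb}) and Theorem~\ref{T1}, we have $c(X)\le\frac83\log_2\nu-\frac43$, with equality only if $X=\sym(4)\wr W_k$ in product action. Therefore
\[
  c(G)\le\log_2|M|+c(X)\le\tfrac83\log_2n-\tfrac53\log_2|M|-\tfrac43.
\]
Suppose that $c(G)=\frac83\log_2n-3$. Then $|M|=2$ and $X=V\rtimes L$, where $V=V_1\oplus\cdots\oplus V_m$ with $V_i=\F_2^2$, $m=4^k$ and $L=\GL(2,2)\wr W_k$. The subgroup $K$ is regular and $G=K\rtimes G_\alpha$. Let $O=O_1\times\cdots\times O_m\cong\CC_3^m$ be the normal subgroup of $G_\alpha\cong L$ in which $O_i$ acts nontrivially on $V_i$ and trivially on the other summands.

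If $K$ is abelian, then $K=M\times[K,O]$ by coprime action. In this case $[K,O]G_\alpha$ is a normal subgroup of index $2$ that is neither transitive nor semiregular, a contradiction. So commutation in $K$ defines a nonzero $L$-invariant alternating form on $V=K/M$. For $i\ne j$, the subspaces $V_i=[V,O_i]$ and $V_j\le C_V(O_i)$ are orthogonal. As $L$ permutes the summands transitively, the form is nonzero on each $V_i$. The preimage of $V_i$ in $K$ is thus a nonabelian group of order $8$ with an automorphism of order $3$, so it is $\QQ_8$.

It follows that $K$ is the central product of $m$ copies of $\QQ_8$. Since $\Aut(\QQ_8)$ induces all of $\GL(2,2)$ on $\QQ_8/\QQ_8'$, we may identify $K$ with the group $K$ of Example~\ref{ExE} in such a way that $G_\alpha$ and the subgroup $L$ of that example induce the same group on $V$. Every automorphism of $K$ that is trivial on $V$ is inner. Hence $G_\alpha$ and $L$ are complements to $\Inn(K)\cong V$ in the same subgroup of $\Aut(K)$. Now $H^1(L,V)=0$, because the normal subgroup $O$ has odd order and $C_V(O)=0$. So $G_\alpha$ and $L$ are conjugate in $\Aut(K)$, and $G$ is permutation isomorphic to $E_k$. Together with Example~\ref{ExE}, this proves Theorem~\ref{T3}.\qed

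\medskip

Counting composition factors in the same way extends Lemma~\ref{Lknown}(\ref{Kb}) well beyond semiprimitive groups.

\begin{corollary}\label{Cor}
Let $G$ be a transitive group of degree $n\ge2$ in which no nontrivial subnormal subgroup fixes a point. Then $c(G)\le\frac83\log_2n-\frac43$, with equality if and only if $G$ is permutation isomorphic to $\sym(4)\wr W_k$ in product action for some $k\ge0$.
\end{corollary}

\begin{proof}
Let $F$ be the Fitting subgroup of $G$. Every subgroup of $F$ is subnormal in $G$, so $F$ is semiregular. Let $V_1,\dots,V_r$ be the factors below $F$ of a chief series of $G$ through $F$. Let $G_i$ be the irreducible group induced on $V_i$, and let $C=\bigcap_iC_G(V_i)$. Applying Lemma~\ref{Lknown}(\ref{Kb}) to each affine group $V_i\rtimes G_i$ gives
\begin{equation}\label{E9}
  c(F)+c(G/C)\le\sum_{i=1}^r\bigl(c(V_i)+c(G_i)\bigr)\le\tfrac83\log_2|F|-\tfrac43r.
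\end{equation}

Let $E$ be the product of the components of $G$, and write $EF/F=T_1\times\cdots\times T_m$ with each $T_i$ simple. Put $C_0=C\cap C_G(E)$. Then $F$ lies in the hypercentre of $C_0$, so $C_0/C_{C_0}(F)$ is nilpotent. Moreover $C_{C_0}(F)\le C_G(EF)\le F$. Hence $C_0$ is nilpotent, and $C_0=F$. Thus $C/F$ lies between $T_1\times\cdots\times T_m$ and its automorphism group. Let $\delta_i$ be the smaller of $|T_i|^{1/2}$ and the least index of a proper subgroup of $T_i$. If $m=0$, then $C=F$. If $m\ge1$, then Lemmas~\ref{Lknown}(\ref{Ka}) and~\ref{Lout}(\ref{Oc}) give
\begin{equation}\label{E10}
  c(C/F)\le\sum_{i=1}^m\bigl(\tfrac73+c(\Out(T_i))\bigr)-\tfrac43<\tfrac83\log_2(\delta_1\cdots\delta_m)-\tfrac43.
\end{equation}

A component that stabilises an $F$-orbit centralises the regular nilpotent group induced there by $F$. Being perfect, it then fixes that orbit pointwise, contrary to hypothesis. So the stabiliser $Y$ in $T_1\times\cdots\times T_m$ of an $F$-orbit contains no $T_i$. Any such subgroup has index at least $\delta_1\cdots\delta_m$. Indeed, if $Y$ does not project onto some $T_i$, this follows by applying induction to the intersection of $Y$ with the product of the other factors. Otherwise $Y$ is a product of full diagonal subgroups, each involving at least two factors, and its index is at least $\prod_i|T_i|^{1/2}$. Hence $n\ge|F|\delta_1\cdots\delta_m$.

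Since $G\ne1$, we have $r\ge1$ or $m\ge1$, and the bound follows from~\eqref{E9} and~\eqref{E10}. Equality forces $m=0$, $r=1$ and $n=|F|$. Then $G$ is primitive, and Lemma~\ref{Lknown}(\ref{Kb}) applies.
\end{proof}

\end{document}
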